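\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\KP}{\mathit{Eq}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Grpd}{\mathbf{Grpd}}
\newcommand{\XMod}{\mathbf{XMod}}
\newcommand{\RG}{\mathbf{RG}}
\newcommand{\SH}{{\rm (SH)}}
\newcommand{\sL}{\mathsf{l}}
\newcommand{\sR}{\mathsf{r}}
\newcommand{\sT}{\mathsf{t}}
\newcommand{\sB}{\mathsf{b}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
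\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{construction}[subsection]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\title[Universal Central Extensions in Mal'tsev Categories]{Universal Central Extensions\\ in Exact Mal'tsev Categories\\ and the Tensor Product of Internal Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a crossed module over a fixed object of an arbitrary semi-abelian category has a universal central extension precisely when it is perfect, and that this extension is a non-abelian tensor product. Di Micco and Van der Linden obtained this under the \emph{Smith is Huq} condition. Our proof needs neither that condition, nor protomodularity, nor a zero object: it works for internal groupoids in any exact Mal'tsev category with finite colimits, and for centrality relative to any equivalence relation on the base. We also remove the projectives from the existence theorem of Casas and Van der Linden, for every Birkhoff subcategory which contains the abelian objects or is defined by a suitable functorial equation. Counterexamples show that they cannot be removed for all Birkhoff subcategories, and that the result on crossed modules fails without exactness or without coproducts.
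\end{abstract}

\maketitle

\section{Introduction}
The purpose of this article is to find out which hypotheses are needed for a perfect object to have a universal central extension. For crossed modules $M\to L$ over a fixed base, where perfectness means that $[L,M]=M$, such extensions were constructed by Brown and Loday~\cite{BL87} for groups and by Edalatzadeh~\cite{Eda19} for Lie algebras. Di Micco and Van der Linden~\cite{dMVdL-UCE} then proved that perfectness is equivalent to the existence of a universal central extension in every semi-abelian category~\cite{JMT02} satisfying the \emph{Smith is Huq} condition \SH. For objects of a semi-abelian category, the corresponding equivalence is due to Gran and Van der Linden~\cite{GVdL08} and, relative to any Birkhoff subcategory, to Casas and Van der Linden~\cite[Theorem~3.5]{CVdL14}. Both assume that there are enough projectives; see also~\cite{Wir23} for related work in varieties with a difference term. Results which do without projectives include the case $M=L$ of~\cite{dMVdL-UCE} and Voronetsky's lemma on group objects in an infinitary pretopos~\cite[Lemma~5]{Vor25}.

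We prove that \emph{the theorem of di Micco and Van der Linden holds in every semi-abelian category} (Theorem~\ref{thm:xmod}). For instance, it holds for sheaves of loops on the real line, where neither \SH\ nor enough projectives are available. This is a special case of our main result, Theorem~\ref{thm:groupoids}, on internal groupoids in an exact Mal'tsev category with finite colimits. For every equivalence relation on the object of objects, that theorem decides when a universal central extension relative to it exists, and identifies this extension as a tensor product. It also describes perfectness in terms of the central extensions over the fixed base, something which was missing in the quasi-pointed approach of~\cite{dMVdL-UCE}.

It is then natural to ask whether the projectives in~\cite{CVdL14} are superfluous as well. We show that \emph{they are, whenever the Birkhoff subcategory contains the abelian objects or is defined by an equation} (Theorems~\ref{thm:equational} and~\ref{thm:pointed}), again in the Mal'tsev context. For arbitrary Birkhoff subcategories the answer is negative, already in a Grothendieck abelian category (Example~\ref{ex:grothendieck}).

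The article is organised as follows. Section~\ref{sec:galois} collects the Galois theory we need, and Section~\ref{sec:perfect} treats perfect objects in the absence of a zero object. In Section~\ref{sec:equations} we introduce our substitute for projectives: functors that preserve reflexive coequalisers. These are used in Section~\ref{sec:existence} to build universal central extensions, in the way that universal coverings are built from paths.

Section~\ref{sec:groupoids} is about internal groupoids and their tensor product. The main result is proved in Section~\ref{sec:main} and translated into the language of crossed modules in Section~\ref{sec:xmod}. The examples in Section~\ref{sec:counter} mark the limits of these theorems.

\section{Galois theory in exact Mal'tsev categories}\label{sec:galois}
Throughout, $\C$ is a Barr-exact Mal'tsev category with finite colimits. Its initial object is written $0$ and its terminal object $1$. Semi-abelian categories and Mal'tsev varieties are examples. An \emph{extension} is a regular epimorphism, and $(\KP(f),\pi_1,\pi_2)$ denotes the kernel pair of $f$.

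\subsection{Elements and relations}
We argue with elements, as one may in any regular category: an element of $A$ is a morphism $X\to A$, and an element is said to exist if it does so after precomposing the data with a regular epimorphism onto~$X$. The Mal'tsev property is used in the following two forms~\cite{CKP93}.
\begin{enumerate}
\item[(M1)] Every relation $D$ is \emph{difunctional}: $xDy$, $x'Dy$ and $x'Dy'$ imply $xDy'$.
\item[(M2)] Every reflexive relation is an equivalence relation. Hence the join of two equivalence relations is their composite, and for a reflexive graph $d,c\colon W\rightrightarrows A$, the image of $\langle d,c\rangle$ is the kernel pair of the coequaliser of $d$ and~$c$.
\end{enumerate}

\subsection{Central extensions}\label{subsec:central}
Let $\X$ be a \emph{Birkhoff subcategory} of $\C$, so a full reflective subcategory closed under subobjects and regular quotients. Write $I$ for the reflector and $\eta$ for the unit. For $a$, $a'\in A$ we put $a\sim_A a'$, or just $a\sim a'$, when $\eta_A(a)=\eta_A(a')$. All morphisms preserve~$\sim$. The naturality square of $\eta$ at an extension $f\colon E\to B$ is a regular pushout~\cite{JK94,CKP93}, which gives a lifting property:
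\begin{equation}\tag{L}\label{L}
\text{if $f(x)\sim b$, then there is an $x'\in E$ with $x\sim x'$ and $f(x')=b$.}
\end{equation}
The extension $f$ is \emph{trivial} when that square is a pullback; equivalently, when $x\sim x'$ and $f(x)=f(x')$ imply $x=x'$. It is \emph{central}, or \emph{$\X$-central}, when its pullback along some extension is trivial. By~\cite[Theorem~4.8]{JK94}, this happens precisely when $\pi_1\colon \KP(f)\to E$ is trivial, that is, when
\begin{equation}\tag{C}\label{Cc}
(x,y)\sim_{\KP(f)}(x,y')\quad\text{implies}\quad y=y'.
\end{equation}
Thus a subextension of a central extension is central. Applying \eqref{L} to $\pi_1$, we find that for a central extension $f$,
\begin{equation}\tag{T}\label{T}
\text{if $(x,y)\in\KP(f)$ and $x\sim x'$, then $(x,y)\sim_{\KP(f)}(x',y')$ for a unique $y'$.}
\end{equation}
A central extension of $B$ is \emph{universal} when it is initial in the full subcategory of $\C/B$ determined by the central extensions.

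The next lemma is known; see~\cite{Eve14} for the general theory. We include a short proof.

\begin{lemma}\label{lem:centralisation}
Every extension $f\colon E\to B$ factors as an extension $q\colon E\to\overline E$ followed by a central extension $\overline f\colon\overline E\to B$, in such a way that every morphism over $B$ from $f$ to a central extension factors through $q$.
\end{lemma}
\begin{proof}
Relate $y$ and $y'$ in $E$ when $(x,y)\sim_{\KP(f)}(x,y')$ for some $x$. This relation is reflexive and contained in $\KP(f)$; let $q$ be its quotient. The factorisation property follows from \eqref{Cc}.

It remains to check \eqref{Cc} for $\overline f$. Since $\KP(f)\to\KP(\overline f)$ is an extension, by \eqref{L} it suffices to show that $(x,y)\sim(x',y')$ and $q(x)=q(x')$ imply $q(y)=q(y')$. Write $aD(b,c,w)$ when there is a $z$ with $(b,c)\sim_{\KP(f)}(a,z)$ and $q(z)=w$. From $x\sim x'$ we get $(x,x)\sim(x',x')$, so that
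\[
xD(x,x,q(x)),\qquad x'D(x,x,q(x)),\qquad x'D(x,y,q(y')).
\]
By (M1) there is a $z$ with $(x,y)\sim(x,z)$ and $q(z)=q(y')$. Finally, $q(y)=q(z)$ by the definition of $q$.
\end{proof}

\section{Perfect objects}\label{sec:perfect}
We fix a Birkhoff subcategory $\X$ of $\C$. This section follows the pattern of~\cite{CVdL14}, with two differences: $\C$ need not be pointed, and Lemma~\ref{lem:perfect part} does not rely on weakly universal central extensions.

\begin{definition}
An object $B$ is \emph{perfect}, or \emph{$\X$-perfect}, when $0\to I(B)$ is a regular epimorphism.
\end{definition}

For pointed $\C$ this is the usual condition $I(B)=0$. Given an element $o$ of $0$, we denote its image in any object by $o$ as well, and call it a \emph{constant}. So $B$ is perfect when each of its elements is equivalent under $\sim$ to a constant.

\begin{lemma}\label{lem:unique}
Let $U$ be perfect and $f\colon E\to B$ a central extension. If $g$, $h\colon U\to E$ satisfy $fg=fh$, then $g=h$.
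\end{lemma}
\begin{proof}
For $x\in U$, choose a constant $o\sim x$. The morphisms $\langle g,g\rangle$ and $\langle g,h\rangle$ from $U$ to $\KP(f)$ give $(g(x),g(x))\sim(o,o)\sim(g(x),h(x))$. Now use \eqref{Cc}.
\end{proof}

\begin{lemma}\label{lem:perfect part}
Let $f\colon E\to B$ be a central extension of a perfect object, and let $E^\circ\leq E$ consist of those elements which are equivalent in $E$ to a constant. Then $E^\circ$ is perfect, and $f$ restricts to a central extension $E^\circ\to B$.
\end{lemma}
\begin{proof}
For $b\in B$ there is a constant $o$ with $f(o)\sim b$, so that $b$ lifts to $E^\circ$ by~\eqref{L}. Thus $E^\circ\to B$ is a subextension of $f$, and is therefore central.

Let $y\in E^\circ$, say $o\sim_E y$. Applying \eqref{L} to the extension $E^\circ\times_BE\to E$, we find an $x\in E^\circ$ such that $(o,o)\sim(x,y)$ in $E^\circ\times_BE$. Then $o\sim_{E^\circ}x$, and $(x,x)\sim(o,o)\sim(x,y)$ in $\KP(f)$. By \eqref{Cc} we have $x=y$, so $o\sim_{E^\circ}y$.
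\end{proof}

\begin{proposition}\label{prop:criterion}
Let $B$ be perfect. If some extension $Y\to B$ factors through every central extension of $B$, then $B$ has a universal central extension.
\end{proposition}
\begin{proof}
The central extension $\overline Y\to B$ of Lemma~\ref{lem:centralisation} maps to every central extension of $B$. Hence so does the central extension $\overline Y{}^\circ\to B$ of Lemma~\ref{lem:perfect part}, and it does so uniquely by Lemma~\ref{lem:unique}.
\end{proof}

\begin{proposition}\label{prop:converse}
Suppose that $0\to 1$ is a regular epimorphism. If $B$ has a universal central extension, then $B$ is perfect.
\end{proposition}
\begin{proof}
Let $U\to B$ be universal and $Z\in\X$. By hypothesis, $Z\to 1$ is an extension. Hence so is the projection $Z\times B\to B$, which is clearly trivial. By universality, there is exactly one morphism $U\to Z$. So $I(U)$ is initial in $\X$, and $0\to I(0)\cong I(U)\to I(B)$ is a composite of regular epimorphisms.
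\end{proof}

The hypothesis cannot be omitted: if $\X=\C$ is the ordered set $\{0<1\}$, then all extensions are identities, while $1$ is not perfect.

\section{Right exact functors and equations}\label{sec:equations}
We call a functor \emph{right exact} when it preserves coequalisers of reflexive graphs. Such a functor on $\C$ preserves extensions, since these are the coequalisers of their kernel pairs. In the semi-abelian context, the next lemma is closely related to the protoadditivity of the connected components functor~\cite{EG10} and to the right exactness of cosmash products~\cite{HVdL13}.

\begin{lemma}\label{lem:closure}
For any category $\D$, the right exact functors $\D\to\C$ include the constant ones. They are closed under finite colimits, under finite products, and under those pullbacks $F_1\times_{F_0}F_2$ in which $F_1\to F_0$ has a natural section.
\end{lemma}
\begin{proof}
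Only the limits need an argument. Write $\pi_0(A)$ for the coequaliser of a reflexive graph $A$ in $\C$; it suffices to show that $\pi_0$ preserves these limits. By (M2), two vertices have the same image in $\pi_0(A)$ precisely when there is an edge from the first to the second. This settles the case of products.

Let $p\colon A\to C$ be a morphism of reflexive graphs with a section $s$. We claim:
\begin{enumerate}
\item[(a)] any edge $\gamma$ with domain $p(a)$ lifts to an edge with domain $a$;
\item[(b)] if there is an edge $\alpha\colon a\to a'$, then any edge $\gamma\colon p(a)\to p(a')$ lifts to an edge $a\to a'$.
\end{enumerate}
For (a), write $xD\beta$ when $\beta$ lifts to an edge with domain $x$. Then $aD1_{p(a)}$, $sp(a)D1_{p(a)}$ and $sp(a)D\gamma$, so $aD\gamma$ by (M1). For (b), write $(x,x')D\beta$ when $\beta$ lifts to an edge $x\to x'$. Then $(a,a')Dp(\alpha)$, while $(sp(a),sp(a'))$ is related to both $p(\alpha)$ and $\gamma$. Hence $(a,a')D\gamma$.

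For any $B\to C$, the comparison $\pi_0(A\times_CB)\to\pi_0(A)\times_{\pi_0(C)}\pi_0(B)$ is now a regular epimorphism by (a) and a monomorphism by (b).
\end{proof}

The following is a special case of the functorial equations of Fiore and Hur~\cite{FH09}.

\begin{definition}\label{def:equation}
An \emph{equation} in $\C$ is a pair of natural transformations $u$, $v\colon F\to 1_\C$ where $F\colon\C\to\C$ is right exact. An object $A$ \emph{satisfies} it when $u_A=v_A$. A full subcategory of $\C$ is \emph{equational} when it consists of the objects that satisfy some given equation.
\end{definition}

An equation determines a natural reflexive graph $d,c\colon W(A)\rightrightarrows A$, where $W(A)=A+F(A)$, and where $d$ and $c$ restrict to the identity on $A$ and to $u_A$ and $v_A$ on $F(A)$. The functor $W$ is right exact. We think of $W(A)$ as an object of paths in~$A$.

\begin{lemma}\label{lem:paths}
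An equational subcategory is a Birkhoff subcategory, for which $a\sim_Aa'$ if and only if $a=d(w)$ and $a'=c(w)$ for some $w\in W(A)$.
\end{lemma}
\begin{proof}
Closure under subobjects follows from naturality. If $q\colon A\to B$ is an extension, then $F(q)$ is an epimorphism, so $B$ satisfies the equation if and only if $qu_A=qv_A$. This gives closure under quotients. It also shows that the coequaliser of $u_A$ and $v_A$, which is that of $d$ and $c$, is the reflection of $A$. Now apply (M2).
\end{proof}

\begin{example}\label{ex:equations}
The intersection of two equational subcategories is equational: take the coproduct of the two functors. In a category of sheaves of algebras of a Mal'tsev variety, any identity in $n$ variables is an equation, with $F(A)$ the free algebra on the sheaf $A^n$.
\end{example}

An object $A$ is \emph{abelian} when there is a morphism $p\colon A^3\to A$ with $p(x,y,y)=x$ and $p(x,x,y)=y$. In the pointed case, this means that $A$ is an internal abelian group~\cite{BB04}. We write $\Ab(\C)$ for the full subcategory of abelian objects.

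\begin{proposition}\label{prop:abelian}
The subcategory $\Ab(\C)$ is equational.
\end{proposition}
\begin{proof}
Let $i_1$, $i_2\colon A^2\to Z(A)$ be the pushout of the diagonal $A\to A^2$ along itself. Define $\kappa=\langle\kappa_1,\kappa_2,\kappa_3\rangle\colon Z(A)\to A^3$ and $m\colon Z(A)\to A$ by
\begin{align*}
\kappa i_1(x,y)&=(x,y,y), & mi_1(x,y)&=x,\\
\kappa i_2(x,y)&=(x,x,y), & mi_2(x,y)&=y.
\end{align*}
The image of $\kappa$, viewed as a relation from $A^2$ to $A$, contains $(x,y,y)$, $(y,y,y)$ and $(y,y,z)$. By (M1), $\kappa$ is a regular epimorphism. Now $A$ is abelian if and only if $m$ factors through $\kappa$, so if and only if $m\pi_1=m\pi_2\colon\KP(\kappa)\to A$.

We use Lemma~\ref{lem:closure} to see that $\KP(\kappa)$ is right exact in $A$. The powers of $A$ are right exact, and so is $Z(A)$. The morphism $\alpha=\langle\kappa_1,\kappa_2\rangle$ has the natural section $i_1$, hence $\KP(\alpha)$ is right exact. Finally, $\KP(\kappa)$ is the pullback of
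\[
\KP(\alpha)\to A^3\colon (z,z')\mapsto(\kappa_2(z),\kappa_3(z),\kappa_3(z'))
\]
along $\kappa i_1\colon A^2\to A^3$, and the displayed morphism has the natural section $(x,y,y')\mapsto(i_2(x,y),i_2(x,y'))$.
\end{proof}

\section{Universal central extensions without projectives}\label{sec:existence}

\begin{theorem}\label{thm:equational}
Let $\X$ be an equational subcategory of an exact Mal'tsev category $\C$ with finite colimits. Then every $\X$-perfect object has a universal $\X$-central extension. The converse holds when $0\to 1$ is a regular epimorphism.
\end{theorem}
\begin{proof}
The converse is Proposition~\ref{prop:converse}. Let $B$ be perfect, and consider the object of paths starting at a constant,
\[
Y=\{(o,w)\in 0\times W(B)\mid d(w)=o\}.
\]
By Lemma~\ref{lem:paths}, perfectness means that $p\colon Y\to B\colon(o,w)\mapsto c(w)$ is an extension. By Proposition~\ref{prop:criterion}, it suffices to factor $p$ through a given central extension $f\colon E\to B$.

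Put $Y'=\{(o,w)\in 0\times W(E)\mid f(d(w))=o\}$. The morphism $r\colon Y'\to Y$ induced by $W(f)$ is a pullback of $W(f)$, hence an extension. For $(o,w)\in Y'$ we have $(d(w),o)\in\KP(f)$ and $d(w)\sim c(w)$. By \eqref{T}, the condition
\[
(d(w),o)\sim_{\KP(f)}(c(w),\tau(o,w))
\]
defines a morphism $\tau\colon Y'\to E$, and $f\tau=pr$. We show that $\tau$ factors through $r$.

Suppose that $r(o,w)=r(o,w')$. By right exactness, $W(f)$ is the coequaliser of the reflexive graph $W(\KP(f))\rightrightarrows W(E)$. So by (M2) some $\omega\in W(\KP(f))$ projects to $w$ and $w'$, and
\[
(d(w),d(w'))=d(\omega)\sim c(\omega)=(c(w),c(w')).
\]
On the object $\KP(\eta_E)$, write $(x,x')\Theta(y,y')$ when $(x,y)\sim_{\KP(f)}(x',y')$. This relation is reflexive, hence transitive. From
\[
(d(w),c(w))\;\Theta\;(d(w'),c(w'))\;\Theta\;(o,\tau(o,w'))
\]
we conclude that $\tau(o,w')$ satisfies the condition which defines $\tau(o,w)$. So the two are equal, and $\tau$ induces the required morphism $Y\to E$.
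\end{proof}

In the pointed case, only the abelian objects of $\X$ matter. The reason is the following variation on a result of~\cite{CVdL14}.

\begin{lemma}\label{lem:abelian central}
Suppose that $\C$ is pointed, and let $\X$ and $\Y$ be Birkhoff subcategories with $\X\cap\Ab(\C)\subseteq\Y$. Any $\X$-central extension $f\colon E\to B$ with an $\X$-perfect domain is $\Y$-central.
\end{lemma}
\begin{proof}
Let $\eta\colon\KP(f)\to Z$ be the reflection into $\X$. Both projections $\KP(f)\to E$ are $\X$-trivial and $I(E)=0$, so $\langle\pi_i,\eta\rangle\colon\KP(f)\to E\times Z$ is an isomorphism for $i=1$,~$2$. If $K$ is the kernel of $f$, it follows that $\alpha=\eta(-,0)$ and $\beta=\eta(0,-)$ are isomorphisms $K\to Z$. Then $(z,z')\mapsto\eta(\alpha^{-1}(z),\beta^{-1}(z'))$ is a multiplication on $Z$ with unit $0$. In a pointed Mal'tsev category this makes $Z$ abelian~\cite{BB04}, so $Z\in\Y$. Hence elements of $\KP(f)$ which are equivalent with respect to $\Y$ have the same image under $\eta$, and \eqref{Cc} for $\X$ implies \eqref{Cc} for $\Y$.
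\end{proof}

\begin{theorem}\label{thm:pointed}
Let $\C$ be a pointed exact Mal'tsev category with finite colimits, for instance a semi-abelian category. Let $\X$ be a Birkhoff subcategory which contains $\Ab(\C)$ or, more generally, for which $\X\cap\Ab(\C)$ is equational in $\C$. Then an object has a universal $\X$-central extension if and only if it is $\X$-perfect.
\end{theorem}
\begin{proof}
In both cases $\Y=\X\cap\Ab(\C)$ is equational, in the first by Proposition~\ref{prop:abelian}. An $\X$-perfect object $B$ is $\Y$-perfect, so by Theorem~\ref{thm:equational} it has a universal $\Y$-central extension $u$. By Lemmas~\ref{lem:perfect part} and~\ref{lem:abelian central}, every $\X$-central extension $f$ of $B$ has a $\Y$-central subextension, so that $u$ factors through $f$. Now apply Proposition~\ref{prop:criterion}. The converse is Proposition~\ref{prop:converse}.
\end{proof}

\section{Internal groupoids}\label{sec:groupoids}
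In this section and the next, $\A$ is an exact Mal'tsev category with finite colimits. We use the following standard facts~\cite{CPP92,Ped95,Gra99}.
\begin{enumerate}
\item[(G1)] A reflexive graph in $\A$ has at most one composition for which the identity edges are units, and if it has one, then it is a groupoid. Morphisms of reflexive graphs between groupoids are functors. In a groupoid, loops at the same object commute.
\item[(G2)] The groupoids form a Birkhoff subcategory of the category $\RG(\A)$ of reflexive graphs. The reflector does not change the object of vertices.
\end{enumerate}

An \emph{$L$-groupoid} is a groupoid $(G,d,c,e)$ whose object of objects is $L$; we write $1_x=e(x)$. Its \emph{support} $S_G$ is the image of $\langle d,c\rangle$, an equivalence relation on $L$. Morphisms in the category $\Grpd_L(\A)$ of $L$-groupoids are the identity on $L$. By (G2), kernel pairs and coequalisers in this category are computed as in $\A$. The \emph{kernel} $\K_f$ of a morphism $f\colon E\to G$ is the $L$-groupoid of arrows that $f$ sends to an identity. It consists of loops.

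\subsection{The Galois structure of an equivalence relation}
The coslice category $L/\A$ is again exact Mal'tsev with finite colimits, and its finite limits and regular epimorphisms are those of $\A$. Given an equivalence relation $S$ on $L$, let $\X_S$ consist of those $s\colon L\to A$ which coequalise $S$. This subcategory is equational, with $F$ constant at the diagonal $L\to S$. On an object $s\colon L\to A$, the induced relation ${\sim}={\sim_S}$ is the smallest equivalence relation such that $s(x)\sim s(y)$ whenever $xSy$. On $L$ itself it is $S$.

We view an $L$-groupoid $G$ as the object $e\colon L\to G$ of $L/\A$. Its constants are the identity arrows.

\begin{definition}
An $L$-groupoid is \emph{$S$-perfect} when it is $\X_S$-perfect. We say that $S$ \emph{acts trivially} on an $L$-groupoid of loops $\K$ when $k\sim_S k'$ in $\K$ and $d(k)=d(k')$ imply $k=k'$. An extension $f$ of $L$-groupoids is \emph{$S$-central} when $S$ acts trivially on~$\K_f$. It is \emph{universal} when it is initial among the $S$-central extensions of its codomain in $\Grpd_L(\A)$.
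\end{definition}

If $g\sim 1_x$, then $d(g)Sx$ and so $g\sim 1_{d(g)}$. Thus $G$ is $S$-perfect precisely when $g\sim 1_{d(g)}$ for all $g\in G$. In Section~\ref{sec:xmod} we shall see that for $S=L\times L$ we regain the notions of~\cite{dMVdL-UCE}. The next lemma takes the place of a commutator calculation in~\cite{dMVdL-UCE} which uses \SH.

\begin{lemma}\label{lem:S-central}
An extension $f\colon E\to G$ of $L$-groupoids is $S$-central if and only if it is $\X_S$-central in $L/\A$.
\end{lemma}
\begin{proof}
Arrows with the same image under $f$ are parallel, so we have morphisms
\[
\KP(f)\to\K_f\colon(a,b)\mapsto a^{-1}b\qquad\text{and}\qquad\K_f\to\KP(f)\colon k\mapsto(1_{d(k)},k)
\]
in $L/\A$. If $f$ is $S$-central and $(a,b)\sim(a,b')$, then $a^{-1}b$ and $a^{-1}b'$ are equivalent in $\K_f$ and have the same domain, so $b=b'$. Conversely, if \eqref{Cc} holds and $k\sim k'$ are loops at $x$, then $(1_x,k)\sim(1_x,k')$, so $k=k'$.
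\end{proof}

\begin{lemma}\label{lem:action}
Let $H$ be an $L$-groupoid and $\K$ an $L$-groupoid of loops. Suppose that a morphism $H\times_L\K\to\K$ assigns, to $h\colon x\to y$ and a loop $k$ at $x$, a loop ${}^hk$ at $y$. If ${}^h1_x=1_y$, and ${}^hk=k$ whenever $x=y$, then $S_H$ acts trivially on $\K$.
\end{lemma}
\begin{proof}
The pairs $(k,{}^hk)$ form a reflexive relation on $\K$, hence an equivalence relation. It contains $(1_x,1_y)$ whenever $xS_Hy$, so it contains $\sim_{S_H}$. If $k$ and ${}^hk$ have the same domain, then they are equal by hypothesis.
\end{proof}

\begin{lemma}\label{lem:join}
An extension $f\colon E\to G$ of $L$-groupoids is $S$-central if and only if it is $(S\vee S_G)$-central.
\end{lemma}
\begin{proof}
One implication is clear. Put $S'=S_G=S_E$. By (G1), Lemma~\ref{lem:action} applies to conjugation in $E$, so $S'$ acts trivially on $\K_f$. Suppose that $S$ does so as well, and let $k\sim_{S\vee S'}k'$ with $d(k)=d(k')$. By (M2) there is an $l$ with $k\sim_Sl\sim_{S'}k'$. Then $(d(k),d(l))\in S\wedge S'$, and \eqref{L} for $d\colon\K_f\to L$ provides an $l'$ with $k\sim_{S\wedge S'}l'$ and $d(l')=d(l)$. Now $l\sim_Sl'$, so $l=l'$. Hence $k\sim_{S'}k'$, so $k=k'$.
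\end{proof}

We now carry the construction of~\cite{dMVdL-Tensor} over to our context. As there is no zero object, normalisation is replaced by the \emph{core} of a double groupoid, in the sense of Brown and Mackenzie~\cite{BM92}.

\begin{construction}\label{con:tensor}
Let $H$ and $G$ be $L$-groupoids, and let $Q_0=H+_LG$ be the pushout of their units, with injections $j\colon H\to Q_0$ and $i\colon G\to Q_0$. It is part of a double reflexive graph, whose structure morphisms $\sL$, $\sR\colon Q_0\to G$ and $\sT$, $\sB\colon Q_0\to H$ are given by
\[
\sL i=\sR i=1_G,\quad \sL j=ed,\quad \sR j=ec,\qquad
\sT j=\sB j=1_H,\quad \sT i=ed,\quad \sB i=ec.
\]
Apply the reflector of (G2) first in the direction of $(\sL,\sR)$, then in the direction of $(\sT,\sB)$. This leaves $G$, $H$ and $L$ unchanged and replaces $Q_0$ by a regular quotient~$Q$. Since groupoids are closed under quotients, both $Q\rightrightarrows G$ and $Q\rightrightarrows H$ are groupoids: we have obtained the reflection into double groupoids. We keep the names of the structure morphisms. Note that no proper subobject of $Q$ contains the images of both $i$ and $j$.

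An element $q$ of $Q$ is a \emph{square}, with left, right, top and bottom sides as in
\[
\xymatrix{\cdot \ar[r]^-{\sT(q)} \ar[d]_-{\sL(q)} \ar@{}[rd]|-{q} & \cdot \ar[d]^-{\sR(q)}\\
\cdot \ar[r]_-{\sB(q)} & \cdot}
\]
The horizontal composite $q'\circ q$ is defined when $\sR(q)=\sL(q')$; its units are the squares~$i(g)$, and $q^{-1}$ denotes the horizontal inverse. The vertical composite $q'\bullet q$ is defined when $\sB(q)=\sT(q')$; its units are the squares $j(h)$. By (G1), $\sT$, $\sB$ and $j$ are functorial for $\circ$, while $\sL$, $\sR$ and $i$ are functorial for $\bullet$.

The \emph{tensor product} $H\otimes G\leq Q$ consists of the squares whose left and top sides are identities. It is a reflexive graph on $L$: the domain of a square is its top left corner, the codomain its bottom right corner, and $1_x=i(1_x)=j(1_x)$. The formula
\[
t't=(t'\circ j(\sB(t)))\bullet t
\]
defines a composition on it with units $1_x$, so by (G1) it is an $L$-groupoid. The restriction of $\sR$ is a morphism of $L$-groupoids
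\[
\delta_G\colon H\otimes G\to G,
\]
which is natural in $G$.
\end{construction}

\begin{lemma}\label{lem:tensor right exact}
The functor $H\otimes(-)\colon\Grpd_L(\A)\to\A$ is right exact.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:closure}, $Q_0$ is right exact in $G$. The groupoid reflection is a right exact endofunctor of $\RG(\A)$, being a left adjoint followed by the inclusion of a subcategory closed under quotients. So $Q$ is right exact in $G$. The object $Q^{\sL}$ of squares whose left side is an identity is the pullback of $\sL\colon Q\to G$ along $e$, and $H\otimes G$ is the pullback of $\sT\colon Q^{\sL}\to H$ along $e$. These two morphisms have the natural sections $i$ and $j$, so Lemma~\ref{lem:closure} applies.
\end{proof}

\section{Central extensions of groupoids via the tensor product}\label{sec:main}
In the following four propositions, $G$ and $H$ are $L$-groupoids, and $\sim$ refers to the equivalence relation $S_H$.

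\begin{proposition}\label{prop:image}
An arrow $g\in G$ lies in the image of $\delta_G$ if and only if $g\sim 1_{d(g)}$. In particular, $\delta_G$ is an extension if and only if $G$ is $S_H$-perfect.
\end{proposition}
\begin{proof}
The image of $\langle\sL,\sR\rangle\colon Q\to G\times G$ is the smallest subobject containing the diagonal and all pairs $(1_{d(h)},1_{c(h)})$ for $h\in H$. By (M2) it is the relation $\sim$. Hence $\delta_G(t)\sim\sL(t)=1_{d(t)}$ for all $t\in H\otimes G$.

Conversely, let $g\sim 1_x$ where $x=d(g)$. Choose a square $q$ with $\sL(q)=1_x$ and $\sR(q)=g$. Then $h=\sT(q)$ is a loop at $x$, and $q\circ j(h^{-1})$ is an element of $H\otimes G$ with right side $g$.
\end{proof}

\begin{proposition}\label{prop:kernel}
The relation $S_H$ acts trivially on the kernel of $\delta_G$.
\end{proposition}
\begin{proof}
A loop $k$ at $x$ in this kernel is a square whose left, top and right sides are~$1_x$. For $h\colon x\to y$ in $H$, the square ${}^hk=j(h)\circ k\circ j(h)^{-1}$ is such a loop at $y$, and ${}^h1_x=1_y$. If $x=y$, then $j(h)$ and $k$ are loops at the object $1_x$ of the groupoid $Q\rightrightarrows G$. They commute by (G1), so ${}^hk=k$. Now use Lemma~\ref{lem:action}.
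\end{proof}

\begin{proposition}\label{prop:minimal}
If a subobject $T$ of $H\otimes G$ contains the identities and is mapped onto $G$ by $\delta_G$, then $T=H\otimes G$.
\end{proposition}
\begin{proof}
Consider the subobject of $Q$ formed by the squares
\begin{equation}\label{eq:form}
t_2\circ j(h)\circ t_1^{-1}\qquad\text{with $t_1$, $t_2\in T$ and $h\colon d(t_1)\to d(t_2)$ in $H$.}
\end{equation}
It contains every $j(h)$, as we see by letting $t_1$ and $t_2$ be identities. It contains every $i(g)$, because $i(g)=t\circ t^{-1}$ for any $t\in T$ with $\delta_G(t)=g$. So it is all of $Q$.

Write a given $t\in H\otimes G$ with domain $x$ in the form \eqref{eq:form}. Comparing top sides gives $h=1_x$, and comparing left sides gives $\sR(t_1)=1_x$. So $t\circ t_1=t_2$. For $a\in H\otimes G$ and $b\in T$, write $aDb$ when $a\circ b$ is defined and lies in $T$. Then $tDt_1$, $1_xDt_1$ and $1_xD1_x$. By (M1) we have $tD1_x$, which means that $t\in T$.
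\end{proof}

\begin{proposition}\label{prop:universal}
If $G$ is $S_H$-perfect, then $\delta_G\colon H\otimes G\to G$ is a universal $S_H$-central extension.
\end{proposition}
\begin{proof}
By Propositions~\ref{prop:image} and~\ref{prop:kernel}, $\delta_G$ is an $S_H$-central extension. By Lemma~\ref{lem:S-central} we may apply Lemma~\ref{lem:perfect part} to it in $L/\A$. Proposition~\ref{prop:minimal} then shows that $H\otimes G=(H\otimes G)^\circ$ is perfect. By Lemma~\ref{lem:unique}, there is at most one morphism from $\delta_G$ to a given $S_H$-central extension $f\colon E\to G$.

To construct one, let $R$ be the $L$-groupoid $\KP(f)$. Take $t\in H\otimes R$ with domain $x$, and write $\delta_R(t)=(a,b)$. By Proposition~\ref{prop:image}, $(a,b)\sim(1_x,1_x)$. Hence $a\sim 1_x$ and $(a,a)\sim(1_x,1_x)\sim(a,b)$, so $a=b$ by~\eqref{Cc}. By naturality of $\delta$, this says that $\delta_E$ coequalises $H\otimes\pi_1$ and $H\otimes\pi_2$. Their coequaliser is $H\otimes f$ by Lemma~\ref{lem:tensor right exact}, so $\delta_E=\phi\,(H\otimes f)$ for a morphism of $L$-groupoids $\phi\colon H\otimes G\to E$. Cancelling the epimorphism $H\otimes f$ in $f\delta_E=\delta_G\,(H\otimes f)$, we find $f\phi=\delta_G$.
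\end{proof}

For the other implication we use split extensions.

\begin{proposition}\label{prop:sections}
Let $G$ be an $L$-groupoid and $S$ an equivalence relation on $L$ with $S_G\leq S$. If every $S$-central extension of $G$ has at most one section in $\Grpd_L(\A)$, then $G$ is $S$-perfect.
\end{proposition}
\begin{proof}
Let $\eta\colon G\to\overline G$ be the quotient by $\sim_S$, and write $[x]$ for the class of $x$ in~$L/S$. By (G2), $\overline G$ is a groupoid on $L/S$. It consists of loops, because $S_G\leq S$. Put
\[
E=\{(g,\gamma)\in G\times\overline G\mid [d(g)]=d(\gamma)\}.
\]
This is a reflexive subgraph of the groupoid $G\times\overline G$, whose vertices are the pairs $(x,[x])$. So it is an $L$-groupoid. The projection $E\to G$ has the two sections
\[
g\mapsto(g,\eta(g))\qquad\text{and}\qquad g\mapsto(g,\eta(1_{d(g)})).
\]
It is $\X_S$-trivial since $\overline G\in\X_S$, hence $S$-central by Lemma~\ref{lem:S-central}. So the two sections coincide, which means that $g\sim_S1_{d(g)}$ for all $g$.
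\end{proof}

\begin{theorem}\label{thm:groupoids}
In an exact Mal'tsev category with finite colimits, let $G$ be an $L$-groupoid and $S$ an equivalence relation on $L$. Let $H$ be any $L$-groupoid with support $S\vee S_G$, for instance this equivalence relation itself. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $G$ has a universal $S$-central extension;
\item[(ii)] every $S$-central extension of $G$ has at most one section;
\item[(iii)] $G$ is $(S\vee S_G)$-perfect;
\item[(iv)] $\delta_G\colon H\otimes G\to G$ is a regular epimorphism.
\end{enumerate}
When they hold, $\delta_G$ is the universal $S$-central extension of $G$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:join} we may replace $S$ by $S\vee S_G=S_H$. If $u$ is universal and $s$, $s'$ are sections of an $S$-central extension, then $su=s'u$ and so $s=s'$. Thus (i) implies (ii). By Proposition~\ref{prop:sections}, (ii) implies (iii), which is equivalent to (iv) by Proposition~\ref{prop:image}. By Proposition~\ref{prop:universal}, (iii) implies (i) and the final claim.
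\end{proof}

\section{Crossed modules, semi-abelian setting}\label{sec:xmod}
Now $\A$ is any semi-abelian category. Crossed modules are meant in the sense of Janelidze~\cite{Jan03}; under \SH\ these are the ones of~\cite{dMVdL-UCE}. The equivalence $\XMod_L(\A)\simeq\Grpd_L(\A)$ sends a crossed module $\mu\colon M\to L$ to the groupoid $G=M\rtimes L$, where $M$ is the kernel of $d$ and $\mu$ is the restriction of $c$. The support of $G$ corresponds to the normal subobject $\mu(M)$ of $L$.

Given a second crossed module $\nu\colon N\to L$ with groupoid $H$, we let $N\otimes M$ be the crossed module corresponding to $H\otimes G$. Its underlying object is the intersection of the kernels of $\sL$ and $\sT$ in the double groupoid $Q$. Under \SH, this is precisely the definition of the non-abelian tensor product in~\cite{dMVdL-Tensor}.

\subsection{Higgins commutators}
We use the binary and ternary Higgins commutators of subobjects of an object $X$. By~\cite{MM10,HL13,HVdL13} they are symmetric and monotone, and
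\[
[A,A,B]\leq[A,B],\qquad [A,B\vee C]=[A,B]\vee[A,C]\vee[A,B,C].
\]
Moreover, $A$ is normal in $X$ if and only if $[A,X]\leq A$, and its normal closure is $\cl_X(A)=A\vee[A,X]$. For a normal subobject $P$ of $L$ and an action of $L$ on $M$, we put
\[
\llbracket P,M\rrbracket=[P,M]\vee[P,M,L]\leq M\rtimes L.
\]
In particular, $\llbracket L,M\rrbracket=[L,M]$. For $P=L$, the next lemma is in~\cite{dMVdL-UCE}.

\begin{lemma}\label{lem:commutator}
In $G=M\rtimes L$ we have $M\wedge\cl_G(P)=\llbracket P,M\rrbracket$.
\end{lemma}
\begin{proof}
Put $J=\llbracket P,M\rrbracket$, and note that $J\leq[G,M]\leq M$. Since $G=M\vee L$ and $[P,L]\leq P$, we have $\cl_G(P)=P\vee[P,M\vee L]=P\vee J$. Furthermore,
\[
[J,P\vee J]=[J,P]\vee[J,J]\vee[J,P,J]\leq[M,P]\vee J=J,
\]
so $J$ is normal in $P\vee J$. The composite of the regular epimorphism $P\to(P\vee J)/J$ with the morphism $(P\vee J)/J\to L$ induced by $d$ is the inclusion of $P$. Hence the latter morphism is a monomorphism, and $J$ is the kernel of the restriction of $d$ to~$\cl_G(P)$.
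\end{proof}

\begin{definition}
An extension of $L$-crossed modules with kernel $K$ is \emph{$P$-central} when $\llbracket P,K\rrbracket=0$. As in~\cite{dMVdL-UCE}, it is \emph{central} when $[L,K]=0$, which is the case $P=L$.
\end{definition}

\begin{theorem}\label{thm:xmod}
Let $\mu\colon M\to L$ be a crossed module in a semi-abelian category.
\begin{enumerate}
\item It has a universal central extension in $\XMod_L(\A)$ if and only if $[L,M]=M$. This extension is then $L\otimes M\to M$.
\item More generally, let $P$ be a normal subobject of $L$, and let $\nu\colon N\to L$ be any crossed module with image $P\vee\mu(M)$. Then $\mu$ has a universal $P$-central extension if and only if $\llbracket\nu(N),M\rrbracket=M$. This extension is then $N\otimes M\to M$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $S$ be the equivalence relation corresponding to a normal subobject $P$ of $L$. The quotient of $G=M\rtimes L$ by $\sim_S$ is $G/\cl_G(P)$. If $G$ is $S$-perfect, then $m\sim_S1_{d(m)}=0$ for all $m\in M$, so $M\leq\cl_G(P)$. The converse holds since $G=M\vee L$. By Lemma~\ref{lem:commutator}, $G$ is therefore $S$-perfect if and only if $\llbracket P,M\rrbracket=M$.

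If an extension of crossed modules has kernel $K$, then the corresponding extension of groupoids has kernel $K\rtimes L$. The relation $S$ acts trivially on $K\rtimes L$ if and only if $\langle d,\eta\rangle$ is a monomorphism on it. This morphism has kernel $K\wedge\cl_{K\rtimes L}(P)=\llbracket P,K\rrbracket$, so $S$-centrality is the same as $P$-centrality.

Now (2) is a translation of Theorem~\ref{thm:groupoids}, and (1) is the case $P=N=L$.
\end{proof}

\begin{remark}
In~\cite{dMVdL-UCE}, the central extensions of $L$-crossed modules are described by a Galois structure on the quasi-pointed category $\XMod_L(\A)$, but perfectness has to be defined there by hand. Condition (ii) of Theorem~\ref{thm:groupoids} expresses it in terms of that structure: \emph{an object is perfect when none of its central extensions has two distinct sections}. In a pointed category this is the usual notion, by Lemma~\ref{lem:unique} and the trivial extension $I(B)\times B\to B$.
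\end{remark}

\section{Counterexamples}\label{sec:counter}
We first show that Theorem~\ref{thm:pointed} does not extend to all Birkhoff subcategories. We do not claim that its hypothesis on $\X$ is a necessary one.

\begin{example}[An arbitrary Birkhoff subcategory]\label{ex:grothendieck}
Let $\C$ be the category of those homomorphisms of abelian groups $\alpha\colon A_1\to A_2$ whose image is a torsion group. It is closed under subobjects, quotients and direct sums in the category of arrows of abelian groups, so it is a Grothendieck abelian category. The objects with $A_1=0$ form a Birkhoff subcategory $\X$, whose reflector sends $\alpha$ to $0\to A_2/\alpha(A_1)$. An extension $f\colon E\to B$ with kernel $K$ is central if and only if $K\in\X$, because $\KP(f)\cong E\oplus K$.

The object $B=(\Z\to 0)$ is perfect. A central extension of $B$ amounts to an abelian group $A_2$ with a chosen torsion element $\alpha(1)$, and morphisms over $B$ preserve this element. If its order is $m$, then there is no morphism to $(\Z/n\Z,1)$ for $n>m$. So $B$ has no universal central extension.
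\end{example}

Next we show that Theorem~\ref{thm:xmod} fails when exactness is weakened to regularity. Here perfectness has two natural readings, which agree in the semi-abelian case:
\begin{enumerate}
\item[(P1)] $[L,M]=M$;
\item[(P2)] the cokernel of $L\to M\rtimes L$ is zero.
\end{enumerate}
Neither of them is equivalent to the existence of a universal central extension. In the remaining examples, the crossed module is $1_L\colon L\to L$ with the conjugation action. The first two take place in quasivarieties which are pointed, regular, protomodular and cocomplete.

\begin{example}[Without exactness, (P1) is not necessary]
Consider commutative rings, not necessarily unital, without non-zero nilpotent elements. The kernel of an extension of $L$-crossed modules has zero multiplication, so it vanishes. Hence every identity is a universal central extension. For $L=2\Z$, however, $[L,L]=4\Z\neq L$.
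\end{example}

\begin{example}[Without exactness, (P2) is not sufficient]
In the category of torsion-free groups, let $L$ have a finite non-trivial abelianisation; the Hantzsche--Wendt group is an example. Then (P2) holds. Choose a non-zero homomorphism $\chi\colon L\to\Q/\Z$. Both $L\times\Q$ and its subgroup $E=L\times_{\Q/\Z}\Q$ are central extensions of $1_L$, where $L$ acts by conjugation on the first factor. A universal central extension $u\colon U\to L$ would give a morphism $U\to E\to L\times\Q$ whose second component lifts $\chi u\neq 0$. This morphism differs from $\langle u,0\rangle$, which contradicts universality.
\end{example}

\begin{example}[Without coproducts]
Consider finite-dimensional vector spaces over a field, equipped with bilinear multiplications $\cdot_i$ for $i\geq 0$. This category is closed under finite limits and quotients in a semi-abelian variety, so it is pointed, exact and protomodular. For $n\geq 0$, let $E_n$ have a basis $x$, $z_1$, \dots, $z_n$, whose only non-zero products are $x\cdot_0x=x$ and $x\cdot_ix=z_i$ for $1\leq i\leq n$. Put $L=E_0$. Then $1_L$ satisfies (P2), and it satisfies (P1) in the ambient variety. Each projection $E_n\to L$ is a central extension of $1_L$. Any lift of $x$ generates $E_n$, so a universal central extension would map onto every $E_n$. This is impossible in finite dimension.
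\end{example}

\end{document}
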